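\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\E{{\mathbb{E}}}
\def\F{{\mathbb{F}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The noncommutative Nevo-Stein theorem]
{A real-variable proof of the noncommutative Nevo-Stein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L53, 46L55; Secondary 47A35}
\keywords{Noncommutative ergodic theorems, Free groups, Spherical averages}

\begin{document}

\begin{abstract}
We give a short proof of Anantharaman-Delaroche's individual ergodic theorem
for the spherical averages of a state preserving action of a free group on a
von Neumann algebra $A$, in all the spaces $L^p(A)$, $1<p\leq\infty$. An
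elementary inequality for sequences bounds these averages by their Ces\`aro
means and by a square function. The former are controlled by a Hopf type
lemma and the latter by the spectral theorem. All these estimates are proved
here. No dilation, martingale inequality or interpolation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Nevo \cite{Nev} and Nevo and Stein \cite{NS} proved that, when a free group
acts on a probability space and preserves the measure, the averages of a
function $f\in L^p$, $p>1$, over the spheres of even radius converge almost
everywhere. Bufetov \cite{Buf} later deduced this from martingale theory. For
von Neumann algebras, individual ergodic theory goes back to Lance \cite{Lan},
Yeadon \cite{Yea} and Goldstein \cite{Gol}. Free groups entered it with Walker
\cite{Wal}, who treated the Ces\`aro means of the spherical averages of a
bounded element.

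Let us fix the notation. Throughout, $A$ is a von Neumann algebra with a
faithful normal state $\varphi$, and $w\mapsto\sigma_w$ is an action of the
free group $\F_d$ by $\varphi$-preserving automorphisms of $A$. As usual in
this subject $d\geq2$; statement (i) below is false for $\mathbb Z$. With
$\mathcal S_n$ the set of reduced words of length $n$, we put
$$s_n=\frac1{\#\mathcal S_n}\sum_{w\in\mathcal S_n}\sigma_w,
\qquad c_n=\frac1n\sum_{k=0}^{n-1}s_k .$$
Let $\E$ and $\E^{(2)}$ be the $\varphi$-preserving conditional expectations
onto the fixed points of $\F_d$ and of its subgroup $\F_d^{(2)}$ of words of
even length. The following result is due to Anantharaman-Delaroche.

\begin{thm*}[\textbf{Noncommutative Nevo-Stein ergodic theorem, \cite{AD}}]
Let $1<p\leq\infty$ and $x\in L^p(A)$. Then
\begin{itemize}
\item[(i)] $s_{2n}(x)$ tends to $\E^{(2)}(x)$ bilaterally almost surely;
\item[(ii)] $c_n(x)$ tends to $\E(x)$ bilaterally almost surely.
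\end{itemize}
Both convergences are almost sure if $2\leq p<\infty$, and almost uniform if
$p=\infty$.
\end{thm*}

Two approaches to it are known. That of \cite{AD}, taken up in \cite{Bik},
follows Bufetov. It constructs a noncommutative Markov chain and derives a Rota
theorem from Junge's Doob inequality \cite{Jun} and from the convergence
theorems of \cite{DN,DJ}. That of Hu \cite{Hu} follows Nevo and Stein. It
applies complex interpolation to an analytic family of fractional averages,
starting from the maximal ergodic theorem of Junge and Xu \cite{JX2}. Thus both
rest on a strong type maximal inequality in noncommutative $L^p$-spaces. In the
tracial case such inequalities now have short proofs for $p\geq2$, but the
range $p<2$ remains harder (see \cite{GHR}).

Our purpose is to show that they can be avoided. The idea is easily described
for a function $f\geq0$. For all $k\geq1$ and $L\geq1$ one has, pointwise,
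$$\sup_n s_n(f)\leq C_k\,L\,\sup_n c_n(f)+L^{1/2-k}\,G_k(f),$$
where $G_k$ is the square function formed with the $k$-th differences of
$(s_n)$. The first supremum on the right is of weak type $(1,1)$ and $G_k$ is
bounded on $L^2$. If $f$ has size $2^j$ and an exponentially small integral, a
small power of $2^j$ as $L$, together with a large $k$, makes both terms small.
For $p>1$, every $L^p$-function is a sum of pieces of this kind. The displayed
inequality is a general fact about sequences. We may therefore apply it to
$\langle s_n(a)\eta,\eta\rangle$ and to $s_n(a)\eta$, the vectors $\eta$
playing the role of points.

Comparing $s_n$ with Ces\`aro means by way of square functions is the strategy
of Stein \cite{Ste} and of \cite{Nev,NS}, carried over to von Neumann algebras
in \cite{Wal,Hu}. The case $k=L=1$ above is essentially Stein's $L^2$ argument.
Our contribution is to let the free parameter $L$ do the work of interpolation,
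so that only bounded operators need to be estimated. The origin of the other
ingredients is indicated where they appear.

Section 2 collects basic facts and a decomposition of the elements of $L^p(A)$,
which may be skipped if one only wants the one-sided statements. Section 3
deals with the Ces\`aro means and section 4 with the spherical averages. The
theorem is proved in section 5.

\section{Preliminaries}

\subsection{Noncommutative $L^p$-spaces}
We let $A$ act on the GNS space $H$ of $\varphi$ and write
$\|a\|_\varphi=\varphi(a^*a)^{1/2}$. We denote by $L^p(A)$ the Haagerup space
\cite{Ter} and by $D\in L^1(A)$ the density of $\varphi$, so that
$\|D^{1/p}\|_p=1$ and $\|aD^{1/2}\|_2=\|a\|_\varphi$. We use freely H\"older's
inequality, the identity $\|y^*y\|_p=\|y\|_{2p}^2$ and the monotonicity of the
norm on $L^p(A)_+$. The positive part of a self-adjoint element of $L^p(A)$
lies in $L^p(A)$ and has its support in $A$. We also need three standard facts,
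valid for $1\leq p<\infty$.

\begin{itemize}
\item[(P1)] $AD^{1/p}$ and $D^{1/2p}AD^{1/2p}$ are dense in $L^p(A)$
\cite[Section 1]{JX1}.
\item[(P2)] Each of the maps $Q=\sigma_w,\E,\E^{(2)}$ acts on $L^p(A)$ as a
contraction, with $Q(aD^{1/p})=Q(a)D^{1/p}$ and
$Q(D^{1/2p}aD^{1/2p})=D^{1/2p}Q(a)D^{1/2p}$ for $a\in A$
\cite[Section 5]{HJX}. These are the operators meant in the theorem.
\item[(P3)] If $y_1,y_2\in L^{2p}(A)$ and $x\in L^p(A)$ satisfy
$0\leq x\leq y_1^*y_1+y_2^*y_2$, then $x^{1/2}=u_1y_1+u_2y_2$ for some
contractions $u_1,u_2\in A$.
\end{itemize}
The last one is Douglas' factorization. The row $(u_1,u_2)$ is the contraction
$(y_1\zeta,y_2\zeta)\mapsto x^{1/2}\zeta$, extended by zero on the orthogonal
complement. Its entries lie in the crossed product used to define $L^p(A)$ and
are fixed by the dual action, so they belong to $A$.

The next lemma replaces the splitting of a function along its level sets. It is
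akin to Kosaki's interpolation theorem \cite{Kos}, but has a direct proof.

\begin{lem}\label{split}
Let $1<p<\infty$ and $x\in L^p(A)_+$. There are $\alpha>0$ and a sequence
$(v_j)_{j\geq0}$ in $A$ such that
$$x^{1/2}=\sum_j v_jD^{1/2p}\ \text{ in }L^{2p}(A),\qquad
\|v_j\|^2=O(2^j),\qquad \|v_j\|_\varphi^2=O(2^{-\alpha j}).$$
\end{lem}

\begin{proof}
We may assume $\|x\|_p\leq1$. For $t\geq1$, let $y=(x-tD^{1/p})_+$ and let $f$
be the support of $y$. Since $x\leq tD^{1/p}+y$, (P3) gives $a_t,u\in A$ with
\begin{equation}\label{douglas}
x^{1/2}-a_tD^{1/2p}=uy^{1/2},\qquad \|a_t\|^2\leq t,\qquad\|u\|\leq1 .
\end{equation}
From $0\leq y=fxf-tfD^{1/p}f$ we get $\|y\|_p\leq1$ and
$\|D^{1/2p}f\|_{2p}^2\leq1/t$. We also get $y\leq f(x-D^{1/2p}aD^{1/2p})f$
whenever $a=a^*\in A$ and $\|a\|\leq t$. By (P1), it follows that
$\|y\|_p\to0$ as $t\to\infty$. Hence $a_tD^{1/2p}\to x^{1/2}$ in $L^{2p}(A)$.

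For $0<r\leq1$ put $\nu(r)=\|D^rf\|_{1/r}$. By H\"older's inequality $\nu$ is
nonincreasing, and $\nu(r)^2=\|fD^{2r}f\|_{1/2r}\leq\nu(2r)$ for $r\leq1/2$.
Take $r=1/2-1/2p>0$, let $m\geq0$ be the least integer with $2^mr\geq1/2p$
(so $2^mr\leq1$), and set $\alpha=2^{-m}$. Then
$$\nu(r)\leq\nu(2^mr)^\alpha\leq\nu(1/2p)^\alpha\leq t^{-\alpha/2}.$$
Multiplying \eqref{douglas} by $D^r$ on the right, we obtain
$$\|x^{1/2}D^r-a_tD^{1/2}\|_2\leq\|y^{1/2}\|_{2p}\,\|fD^r\|_{1/r}
\leq t^{-\alpha/2}.$$
So $v_0=a_1$ and $v_j=a_{2^j}-a_{2^{j-1}}$ have the required properties.
\end{proof}

\subsection{Spherical averages}
Put $q=2d-1\geq3$ and $T=s_1$. In the Cayley tree, a point at distance $n\geq1$
from the origin has $q$ neighbours at distance $n+1$ and one at distance $n-1$.
This gives the classical relation
\begin{equation}\label{rec}
(q+1)\,Ts_n=q\,s_{n+1}+s_{n-1},\qquad n\geq1 .
\end{equation}
In particular $s_n$ is a polynomial in $T$.

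The $\sigma_w$ induce unitaries of $H$, and $T$ induces a self-adjoint
contraction. Hence $T^{2m}$ tends strongly to the projection onto
$\ker(1-T^2)$. By strict convexity, this kernel is the space of
$\F_d^{(2)}$-invariant vectors, and by the mean ergodic theorem \cite{KS} the
projection onto it is induced by $\E^{(2)}$. Thus
\begin{equation}\label{mean}
\lim_m\|T^{2m}(a)-\E^{(2)}(a)\|_\varphi=0,\qquad a\in A.
\end{equation}
Moreover, $\sigma_w\E^{(2)}(a)$ depends only on the parity of the length of
$w$. The mean of its two values is $\F_d$-invariant and has the same image as
$a$ under $\E$, so it equals $\E(a)$. Therefore
\begin{equation}\label{parity}
s_{2n}\E^{(2)}(a)=\E^{(2)}(a),\qquad
\lim_n\|c_n\E^{(2)}(a)-\E(a)\|=0 .
\end{equation}

\subsection{Almost sure convergence}
We use the definitions of \cite{AD}. A sequence $(x_n)$ in $A$ tends to $0$
\emph{almost uniformly} if there are projections $e\in A$, with $\varphi(1-e)$
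arbitrarily small, such that $\|x_ne\|\to0$. A sequence $(x_n)$ in $L^p(A)$
tends to $0$ \emph{almost surely} if there are projections $e\in A$, with
$\varphi(1-e)$ arbitrarily small, and for each of them elements $a_{n,j}\in A$
such that
$$x_n=\sum_ja_{n,j}D^{1/p},\qquad\lim_n\Big\|\sum_ja_{n,j}e\Big\|=0 .$$
The two series are required to converge in $L^p(A)$ and in $A$ respectively.
For \emph{bilateral almost sure} convergence, their terms are replaced by
$D^{1/2p}a_{n,j}D^{1/2p}$ and $ea_{n,j}e$. When $p=\infty$, almost uniform
convergence implies the other two.

\section{A maximal lemma for the Ces\`aro means}

For a projection $e\in A$, let $B_e$ be the unit ball of $eH$. The following
lemma is a form of Goldstein's maximal lemma \cite{Gol} (see also \cite{Jaj}),
combined with the domination of $c_n$ by averages of powers of $T$ found in
\cite{NS}. The variational proof is that of Yeadon \cite{Yea} and Goldstein,
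which we apply directly to the Abel sums of $(s_n)$.

\begin{lem}\label{hopf}
Let $(b_i)$ be a countable family in $A_+$ with $\sum_i\varphi(b_i)<\infty$,
and let $\varepsilon>0$. There is a projection $e\in A$ such that
$\varphi(1-e)\leq\varepsilon$ and
\begin{equation}\label{good}
\sup_{n\geq1}\ \sup_{\eta\in B_e}\ \sum_i\langle c_n(b_i)\eta,\eta\rangle<\infty .
\end{equation}
\end{lem}

\begin{proof}
Choose $\lambda>0$ with $\sum_i\varphi(b_i)\leq\lambda\varepsilon/2$. Fix $N$
and put $b=b_1+\dots+b_N$. For $n\geq1$, set
$$r=1-\frac1n,\qquad \rho_n=\frac{(q+1)r}{q+r^2},\qquad
u=\sum_{k\geq0}r^ks_k(b),\qquad g_n=u-\frac{\lambda}{1-\rho_n}.$$
Note that $1-\rho_n=(1-r)(q-r)/(q+r^2)\geq1/(2n)$. Summing \eqref{rec} gives
$(q+r^2)u=qb-rT(b)+(q+1)rT(u)$, whence $u\leq b+\rho_nT(u)$. Also
$c_n(b)\leq3u/n$, because $r^k\geq1/3$ for $k<n$. In terms of $g_n$, these
inequalities yield
\begin{equation}\label{sub}
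g_n\leq b-\lambda+\rho_nT(g_n),\qquad c_n(b)\leq6\lambda+3g_n/n .
\end{equation}

The $N$-tuples $(\omega_n)$ of positive functionals on $A$ with
$\sum_n\omega_n\leq\varphi$ form a weak$^*$ compact set. Take one that
maximizes $\sum_n\omega_n(g_n)$. Since $(\rho_n\,\omega_n\circ T)$ lies in the
same set, \eqref{sub} forces $\sum_n\omega_n(b-\lambda)\geq0$. Hence
$\sum_n\omega_n(1)\leq\varphi(b)/\lambda\leq\varepsilon/2$. The functional
$\psi=\varphi-\sum_n\omega_n$ is normal and positive, and its support $e_N$
satisfies
$$\varphi(1-e_N)=\sum_n\omega_n(1-e_N)\leq\varepsilon/2 .$$
By maximality, $\omega(g_n)\leq0$ whenever $0\leq\omega\leq\psi$ and $n\leq N$.
Write $\psi=\langle\,\cdot\,\zeta,\zeta\rangle$ with $\zeta\in H$, and take
$\omega=\langle\,\cdot\,a'\zeta,a'\zeta\rangle$ with $a'$ a contraction in the
commutant $A'$. As $A'\zeta$ is dense in $e_NH$, we get $e_Ng_ne_N\leq0$. So,
by \eqref{sub},
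$$\|c_n(b_1+\dots+b_m)^{1/2}e_N\|^2\leq6\lambda\qquad(m,n\leq N).$$

Let $h$ be a weak cluster point of $(e_N)$. Then $0\leq h\leq1$,
$\varphi(1-h)\leq\varepsilon/2$, and the last inequality holds for all $m,n$
with $h$ in place of $e_N$. The projection $e=1_{[1/2,1]}(h)$ satisfies
$1-e\leq2(1-h)$ and $e=hh'$ with $\|h'\|\leq2$. Thus
$\varphi(1-e)\leq\varepsilon$, and the supremum in \eqref{good} is at most
$24\lambda$.
\end{proof}

Since $\varphi$ need not be a trace, we cannot intersect large projections. We
get round this with a variant of the bundles of Hensz, Jajte and Paszkiewicz
\cite{HJP}.

\begin{defn}\label{ae}
A property of projections of $A$ holds \emph{for almost every $e$} if there is
a countable family $(b_i)$ in $A_+$, with $\sum_i\varphi(b_i)<\infty$, such that
the property holds for every $e$ satisfying \eqref{good}.
\end{defn}

By lemma \ref{hopf}, such a property holds for some $e$ with $\varphi(1-e)$ as
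small as we please. \emph{Countably many such properties hold simultaneously for
almost every $e$}: multiply each family by a small positive constant and take
their union.

\section{Maximal estimates for the spherical averages}

\begin{thm}\label{max}
\begin{itemize}
\item[(a)] If $a_j\in A$ and $\sum_j\|a_j\|_\varphi^2<\infty$, then
$\sup_{j,n}\|s_n(a_j)e\|<\infty$ for almost every $e$.
\item[(b)] If $b_j\in A_+$, $\|b_j\|=O(2^j)$ and
$\varphi(b_j)=O(2^{-\alpha j})$ for some $\alpha>0$, then
$\sup_n\|es_n(b_j)e\|=O(2^{-\alpha j/4})$ for almost every $e$.
\end{itemize}
\end{thm}

For a sequence $(u_n)_{n\geq0}$ we write $\nabla u_n=u_{n+2}-u_n$. The letter
$C_k$ stands for constants depending only on the integer $k\geq1$. The theorem
comes from two lemmas. The first is a discrete inequality of Gagliardo-Nirenberg
type, and the second is the Littlewood-Paley estimate of \cite{Nev,NS}.

\begin{lem}\label{seq}
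For every sequence $(u_n)$ in a normed space and every $L\geq1$,
$$\sup_n\|u_n\|\leq C_kL\,\sup_N\frac1N\sum_{n<N}\|u_n\|
+L^{1/2-k}\Big(\sum_nn^{2k-1}\|\nabla^ku_n\|^2\Big)^{1/2}.$$
\end{lem}

\begin{lem}\label{square}
For $a\in A$, we have
$\sum_nn^{2k-1}\|\nabla^ks_n(a)\|_\varphi^2\leq C_k\|a\|_\varphi^2$.
\end{lem}

We postpone their proofs until we have deduced the theorem.

\begin{proof}[Proof of theorem \ref{max}]
For $b\in A_+$ and $a\in A$, put
$$M_e(b)=\sup_n\|ec_n(b)e\|,\qquad
G_{k,e}(a)=\sup_{\eta\in B_e}\Big(\sum_nn^{2k-1}\|\nabla^ks_n(a)\eta\|^2\Big)^{1/2}.$$
We have the implications
\begin{align}
\textstyle\sum_j\varphi(b_j)<\infty\ &\Longrightarrow\
\textstyle\sup_jM_e(b_j)<\infty\ \text{ for almost every }e,\label{bcM}\\
\textstyle\sum_j\|a_j\|_\varphi^2<\infty\ &\Longrightarrow\
\textstyle\sup_jG_{k,e}(a_j)<\infty\ \text{ for almost every }e.\label{bcG}
\end{align}
The first is immediate from definition \ref{ae}. For the second, use
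\eqref{good} with $c_1=\mathrm{Id}$ for the family
$\big(m^{2k-1}|\nabla^ks_m(a_j)|^2\big)_{m,j}$, whose states are summable by
lemma \ref{square}.

(a) Apply lemma \ref{seq} with $k=L=1$ to $u_n=s_n(a)\eta$, $\eta\in B_e$. By
convexity $\|u_n\|^2\leq\langle s_n(a^*a)\eta,\eta\rangle$, so that
$$\sup_n\|s_n(a)e\|\leq C_1M_e(a^*a)^{1/2}+G_{1,e}(a).$$
We conclude by \eqref{bcM} and \eqref{bcG}.

(b) Apply lemma \ref{seq} to $u_n=\langle s_n(b_j)\eta,\eta\rangle\geq0$,
$\eta\in B_e$. This gives
$$\sup_n\|es_n(b_j)e\|\leq C_kL\,M_e(b_j)+L^{1/2-k}G_{k,e}(b_j).$$
Fix $k\geq2+8/\alpha$. By \eqref{bcM} for $2^{\alpha j/2}b_j$ and \eqref{bcG}
for $4^{-j}b_j$, we have $M_e(b_j)=O(2^{-\alpha j/2})$ and
$G_{k,e}(b_j)=O(4^j)$ for almost every $e$. With $L=2^{\alpha j/4}$, both terms
are $O(2^{-\alpha j/4})$.
\end{proof}

\begin{proof}[Proof of lemma \ref{seq}]
We use the classical device of averaging a finite difference over its step.
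Let $S=1+\nabla$ be the shift by $2$. Fix $n$, and let $h$ be an integer with
$0\leq h\leq n/L$. The binomial formula gives
\begin{equation}\label{binom}
\|u_n\|\leq2^k\sum_{i=1}^k\|u_{n+2ih}\|+\|(S^h-1)^ku_n\| .
\end{equation}
The last term vanishes if $h=0$. Otherwise,
$$(S^h-1)^k=(1+S+\dots+S^{h-1})^k\,\nabla^k=\sum_jm_jS^j\nabla^k,$$
where $0\leq m_j\leq h^{k-1}$ and $\sum_jm_j=h^k$. Thus
$\sum_jm_j^2\leq(n/L)^{2k-1}$, and by the Cauchy-Schwarz inequality
$$\|(S^h-1)^ku_n\|^2\leq L^{1-2k}\sum_{j\geq n}j^{2k-1}\|\nabla^ku_j\|^2 .$$
Now average \eqref{binom} over $h$, which takes at least $(n+1)/(2L)$ values.
For each $i$, the indices $n+2ih$ are distinct and smaller than
$N=(2k+1)(n+1)$. So the average of the first term on the right is at most
$2^{k+1}k(2k+1)L\cdot\frac1N\sum_{j<N}\|u_j\|$.
\end{proof}

\begin{proof}[Proof of lemma \ref{square}]
Write $s_n=f_n(T)$, where $f_0=1$, $f_1=t$ and
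$qf_{n+1}=(q+1)tf_n-f_{n-1}$. By the spectral theorem, it suffices to bound
$\sum_nn^{2k-1}|\nabla^kf_n|^2$ uniformly in $t\in[-1,1]$. Let $z,z'$ be the
roots of $qX^2-(q+1)tX+1$, with $|z'|\leq|z|$. Then
$$f_n=z'^n+(t-z')\sum_{i+j=n-1}z^iz'^j .$$
If $|z|\leq3/4$, then $|f_n|\leq(3n+1)(3/4)^n$ and the bound is clear.

If $|z|>3/4$, then $|z'|=1/(q|z|)<4/9$, so the roots are real. Moreover
$|z|\leq1$, because $q|z|+1/|z|=(q+1)|t|\leq q+1$. In this case
$f_n=\gamma z^n+(1-\gamma)z'^n$ with $|\gamma|=|t-z'|/|z-z'|\leq5$, and so
$$|\nabla^kf_n|\leq5(1-z^2)^k|z|^n+6\cdot2^{-n}.$$
It remains to note that
$\sum_nn^{2k-1}z^{2n}\leq(2k-1)!\,(1-z^2)^{-2k}$ when $|z|<1$.
\end{proof}

\section{Proof of the noncommutative Nevo-Stein theorem}

We prove (i) and (ii) together. Let $R_n$ denote either $s_{2n}-\E^{(2)}$ or
$c_n-\E$.

\medskip
\noindent\textbf{Almost uniform convergence, $p=\infty$.} We show that, for each
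$a\in A$,
\begin{equation}\label{au}
\lim_n\|R_n(a)e\|=0\quad\text{for almost every }e.
\end{equation}
By \eqref{parity}, it is enough to prove that $\|s_n(a)e\|\to0$ for almost every
$e$ when $\E^{(2)}(a)=0$. Using \eqref{mean}, choose $a_j=T^{2m_j}(a)$ with
$\|a_j\|_\varphi\leq4^{-j}$. Then $a-a_j=(T^2-1)(y_j)$ for some $y_j\in A$.
Applying \eqref{rec} twice, we find
$$(q+1)^2s_n(a-a_j)=q^2\nabla s_n(y_j)-\nabla s_{n-2}(y_j),\qquad n\geq2 .$$
For almost every $e$, all the $G_{1,e}(y_j)$ are finite by \eqref{bcG}. Hence
$\|\nabla s_n(y_j)e\|=O(n^{-1/2})$ for each $j$, and so
$\lim_n\|s_n(a-a_j)e\|=0$. By theorem \ref{max}(a) applied to $2^ja_j$, it
follows that, for almost every $e$,
$$\limsup_n\|s_n(a)e\|\leq\sup_n\|s_n(a_j)e\|=O(2^{-j}).$$
Letting $j\to\infty$ proves \eqref{au}.

For $e$ satisfying \eqref{au}, the elements $\E^{(2)}(a)e$ and $\E(a)e$ are norm
limits of averages of the $s_m(a)e$. Therefore, for almost every $e$ and all
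$n$,
\begin{equation}\label{dom}
\|R_n(a)e\|\leq2\sup_m\|s_m(a)e\|,\qquad
\|eR_n(a)e\|\leq2\sup_m\|es_m(a)e\| .
\end{equation}

\medskip
\noindent\textbf{Almost sure convergence, $2\leq p<\infty$.} By (P1), we can
write $x=\sum_ja_jD^{1/p}$ with $\|a_jD^{1/p}\|_p=O(4^{-j})$. H\"older's
inequality gives $\|a_j\|_\varphi=O(4^{-j})$. So, by theorem \ref{max}(a)
applied to $2^ja_j$,
$$\sum_j\sup_n\|s_n(a_j)e\|<\infty\quad\text{for almost every }e.$$
By \eqref{au}, \eqref{dom} and dominated convergence,
$\sum_j\|R_n(a_j)e\|\to0$ for almost every $e$. Since
$R_n(x)=\sum_jR_n(a_j)D^{1/p}$ by (P2), $R_n(x)$ tends to $0$ almost surely.

\medskip
\noindent\textbf{Bilateral almost sure convergence, $1<p<\infty$.} We claim that
there are $a_j\in A$ such that
\begin{equation}\label{claim}
x=\sum_jD^{1/2p}a_jD^{1/2p},\qquad
\sum_j\sup_n\|es_n(a_j)e\|<\infty\ \text{ for almost every }e.
\end{equation}
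The elements $x$ with this property form a linear space, so we may assume
$x\geq0$. Take $(v_j)$ as in lemma \ref{split} and put
$$a_j=\sum_{\max(i,l)=j}v_i^*v_l,\qquad
\beta_j=\sup_n\|es_n(v_j^*v_j)e\|^{1/2}.$$
The partial sums of the first series in \eqref{claim} are
$\big|\sum_{j\leq J}v_jD^{1/2p}\big|^2$, and they tend to $x$ in $L^p(A)$. The
Cauchy-Schwarz inequality gives $\|es_n(v_i^*v_l)e\|\leq\beta_i\beta_l$. Hence
the second series is at most $(\sum_j\beta_j)^2$, which is finite for almost
every $e$ by theorem \ref{max}(b). This proves the claim.

As before, \eqref{au}, \eqref{dom} and dominated convergence give
$\sum_j\|eR_n(a_j)e\|\to0$ for almost every $e$. Since
$R_n(x)=\sum_jD^{1/2p}R_n(a_j)D^{1/2p}$, the proof is complete. \qed

\section{About the range of exponents}

\begin{rem}
The assumption $p>1$ is used only to get $\alpha>0$ in lemma \ref{split}. As $p$
approaches $1$, $\alpha$ tends to $0$ and the order $k$ of the differences
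tends to infinity. Statement (i) fails for $p=1$, even when $A$ is commutative
\cite{Tao}.
\end{rem}

\begin{rem}
In \cite{AD}, almost sure convergence is derived from a one-sided Doob
inequality, whose constant is the square root of the Doob constant in
$L^{p/2}$. That inequality is available for $p>2$. The argument above also
covers the endpoint $p=2$, because lemma \ref{hopf} is a weak type $(1,1)$
estimate.
\end{rem}

\end{document}
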